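\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite-phase representation of the recurrent and almost periodic solutions to the ultradiscrete KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakata constructed pseudo-periodic solutions of the ultradiscrete KdV equation by maximizing a quadratic function of $N$ integer variables. We enlarge his family by concave terms and a background, and we prove a converse. Apart from the solutions which alternate between a state and its complement, every bounded uniformly recurrent real solution belongs to the enlarged family with a finite $N$. We also give a necessary and sufficient condition for a solution to be almost periodic. It follows that analytic quasi-periodic initial values of density below $1/2$ never evolve almost periodically, unless they are simply translated.
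\end{abstract}

\section{Introduction}

The ultradiscrete KdV equation
\begin{equation}\label{ukdv}
T^{t+1}_{j+1}+T^{t-1}_j=\max\big(T^{t+1}_j+T^{t-1}_{j+1}-1,\ T^t_j+T^t_{j+1}\big)
\end{equation}
arises as a max-plus limit \cite{TTMS} of Hirota's discrete KdV equation \cite{Hirota77}. In terms of the second differences
\begin{equation}
U^t_j=T^{t+1}_j+T^t_{j+1}-T^{t+1}_{j+1}-T^t_j,\qquad V^t_j=T^{t+1}_j-2T^t_j+T^{t-1}_j,
\end{equation}
it becomes
\begin{equation}\label{bbs}
U^t_j=\min(1-U^{t-1}_j,\ V^t_j),\qquad V^t_{j+1}=V^t_j+U^{t-1}_j-U^t_j .
\end{equation}
When $U$ takes the values $0$ and $1$, this is the Box and Ball System (BBS) \cite{TS}, and $V$ is the load of the carrier. Here we allow all real values and impose no boundary condition.

For finitely supported states the general solution is known. In the BBS it is a maximum of a quadratic function over $\{0,1\}^N$ \cite{KSY}. Other states also contain a background which travels at speed $1$ \cite{Hirota09}. They are solved by removing the solitons one at a time, largest first, and restoring them with Nakata's vertex operator \cite{Nakata09,WNSRG,NGW}.

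For periodic states, solutions are written with ultradiscrete theta functions \cite{KS,IT}, and backgrounds are treated in \cite{Kanki}. Nakata \cite{Nakata13} gave one formula which covers both solitons and theta functions. He proved that a quadratic function with the interaction $-2\min(\Omega_i,\Omega_k)$, maximized over any product of intervals in $\Z^N$, solves (\ref{ukdv}). His theorem is a sufficient condition, and he notes that his method does not handle backgrounds.

For states which are neither periodic nor finitely supported, the initial value problem is uniquely solvable below density $1/2$ \cite{CST}, and there are soliton decompositions for the BBS \cite{FNRW} and for its continuous version \cite{ABFG}. A real-valued state of this kind may contain infinitely many different amplitudes. To our knowledge, it has not been determined which solutions are almost periodic. The continuous KdV equation has many almost periodic solutions with infinitely many phases \cite{MT,BDGL}, although Deift's conjecture that almost periodic data always evolve almost periodically is false \cite{CKV,limitper}.

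In this paper we show that the ultradiscrete equation is much more rigid. We first add concave terms and a background to Nakata's function (Theorem \ref{direct}). Our main result is the converse: every bounded uniformly recurrent solution, except those with $U^{t+1}_j\equiv 1-U^t_j$, is such a maximum over \emph{finitely many} variables (Theorem \ref{recurrent}). We then describe exactly the almost periodic solutions outside this exceptional class (Theorem \ref{ap}). Finally, we settle the analogue of Deift's problem for all analytic quasi-periodic initial values of density below $1/2$ (Corollary \ref{deift}). Throughout, pulses of speed $1$ are counted as part of the background.

\section{Discrete quadratic form with concave terms}

For $N\ge0$ we consider the function
\begin{multline}\label{formula}
T^t_j=\max_{\mathbf m\in\Z^N}\Big\{\sum_i m_i(\Omega_it-j)-\sum_{i,k}\min(\Omega_i,\Omega_k)\,m_im_k\\
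+\sum_i\phi_i(m_i)+B\Big(t-j-2\sum_im_i\Big)\Big\}.
\end{multline}
We call its data \emph{admissible} if the following hold.
\begin{itemize}
\item The amplitudes satisfy $1\le\Omega_1\le\dots\le\Omega_N$.
\item Each $\phi_i:\Z\to\R\cup\{-\infty\}$ is concave, is not identically $-\infty$, and satisfies $\phi_i(m)/|m|\to-\infty$ as $|m|\to\infty$.
\item The background $B:\Z\to\R$ is such that $b_s=s-B(s+1)+B(s-1)$ is non-decreasing and tends to $\pm\infty$ as $s\to\pm\infty$.
\end{itemize}

\begin{Thm}\label{direct}
For admissible data, the maximum (\ref{formula}) is attained and solves (\ref{ukdv}).
\end{Thm}

The theorem of \cite{Nakata13} is the case where $B=0$ and $\phi_i(m)=-p_im^2/2+C_im$ on an interval, with $\phi_i=-\infty$ elsewhere. In the notation of that paper $p_i=L_i-2\sum_l\min(\Omega_i,\Omega_l)$, which is assumed positive there. Theorem \ref{direct} combines the recursion of \cite{Nakata09,Nakata13} with backgrounds as in \cite{WNSRG,NGW}. We prove it through a description of solutions which can also be used in reverse.

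Put
\[
W^t_j=V^t_j-U^t_j,\qquad I^t_j=1-U^{t-1}_j-U^t_j .
\]
These are the amounts by which the left side of (\ref{ukdv}) exceeds the second and the first argument of the maximum. Thus (\ref{ukdv}) reads $\min(W^t_j,I^t_j)=0$. We have the identity
\begin{equation}\label{lindley}
W^t_j-I^t_j=W^t_{j-1}+U^{t-1}_{j-1}+U^{t-1}_j-1 .
\end{equation}

For a parameter $\Omega\ge1$ we always write $\omega=\Omega-1$. We define the \emph{levels} of $T$ by
\[
\gamma^t_j=\Omega t-j-T^{t+1}_j+T^{t-1}_j .
\]
A \emph{column} consists of the sites with a fixed $j$. Direct expansion gives
\begin{align}
\gamma^t_j-\gamma^t_{j+1}&=I^t_j,\qquad\qquad \gamma^{t+1}_{j+1}-\gamma^t_j=\omega-W^t_j-W^{t+1}_j,\label{steps}\\
\gamma^{t+1}_j-\gamma^t_j&=\omega-W^t_j-W^{t+1}_j+I^{t+1}_j=\Omega-V^t_j-V^{t+1}_j .\label{gap}
\end{align}

\begin{Def}
A solution of (\ref{ukdv}) is an \emph{$\Omega$-solution} if $W^t_j+W^{t+1}_j\le\omega$ everywhere and $\gamma^t_j\to\pm\infty$ as $t\to\pm\infty$ in each column.
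\end{Def}

By (\ref{steps}), the levels of an $\Omega$-solution interlace:
\begin{equation}\label{interlace}
\gamma^t_{j+1}\le\gamma^t_j\le\gamma^{t+1}_{j+1}.
\end{equation}
In particular they are non-decreasing in $t$. We call the interval $[\gamma^t_j,\gamma^{t+1}_j]$ a \emph{gap}. Raising $\Omega$ by $\delta$ adds $\delta t$ to the levels, so an $\Omega$-solution is also an $(\Omega+\delta)$-solution for $\delta\ge0$.

Let $T$ be any array whose levels, in each column, are non-decreasing and unbounded in both directions. Put $\hat T^t_j=T^t_j-\Omega t^2/4+tj/2$. Then $\hat T^{t+1}_j-\hat T^{t-1}_j=-\gamma^t_j$, so $\hat T_j$ is concave on the even integers and on the odd integers. For $y\in\R$ and $e=0,1$ we set
\begin{gather*}
n_j(y)=\max\{t:\gamma^t_j\le y\},\qquad
\Lambda^e_j(y)=\max_{t\equiv e\ (\mathrm{mod}\ 2)}\big(\hat T^t_j+ty/2\big),\\
Z_j=\Lambda^0_j-\Lambda^1_j .
\end{gather*}
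For $\gamma^n_j\le y\le\gamma^{n+1}_j$ the two maxima are attained at $t=n$ and $t=n+1$. Hence $\Lambda^0_j+\Lambda^1_j$ has right slope $n_j+1/2$, and
\begin{align}
Z_j(y)&=(-1)^n\big(\hat T^n_j-\hat T^{n+1}_j-y/2\big)\qquad(\gamma^n_j\le y\le\gamma^{n+1}_j),\label{Z}\\
Z_j(\gamma^t_j)&=(-1)^t\big(\Omega/4-V^t_j/2\big).\label{ZV}
\end{align}

Conversely, let $n:\R\to\Z$ be non-decreasing, right-continuous and unbounded in both directions, and let $Z$ be continuous with right slope $-(-1)^n/2$. Then $(n,Z)$ comes from a column of $T$, unique up to an additive constant. Indeed, $n$ gives the levels, these fix the even and odd parts of $\hat T$ up to two constants, and one value of $Z$ fixes the difference of the constants.

The next lemma describes the step $j\to j+1$ as a reflection of the path $Z_j$, in the spirit of the path encodings of \cite{CST}.

\begin{Lemma}\label{criterion}
An array as above is an $\Omega$-solution if and only if, for all $j$ and $y$,
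\begin{itemize}
\item[(a)] $n_{j+1}(y)-n_j(y)\in\{0,1\}$,
\item[(b)] $|Z_j(y)+Z_{j+1}(y)|\le\omega/2$,
\item[(c)] $Z_j(y)+Z_{j+1}(y)=(-1)^{n_{j+1}(y)}\omega/2$ whenever $n_{j+1}(y)\ne n_j(y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Condition (a) is equivalent to (\ref{interlace}), that is, to $I\ge0$ together with $W^t_j+W^{t+1}_j\le\omega$. Assume it. For $\gamma^t_{j+1}\le y\le\gamma^t_j$ we apply (\ref{Z}) with $n=t-1$ in column $j$ and with $n=t$ in column $j+1$, and obtain
\[
Z_j(y)+Z_{j+1}(y)=(-1)^t\big(\omega/2-W^t_j\big).
\]
The sum is affine between consecutive intervals of this kind. Hence (b) is equivalent to $0\le W\le\omega$. Moreover, $n_{j+1}(y)\ne n_j(y)$ exactly when $\gamma^t_{j+1}\le y<\gamma^t_j$ for some $t$, and then $n_{j+1}(y)=t$. Hence (c) says that $W^t_j=0$ whenever $I^t_j>0$.
\end{proof}

For an admissible $\phi$, let $\nu(y)$ be the largest maximizer of $\phi(m)+my$. This function jumps at the numbers $r_m=\phi(m-1)-\phi(m)$, which we call \emph{riggings} as in the BBS. Every non-decreasing right-continuous $\nu:\R\to\Z$ arises in this way. We define
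\[
(D_{\Omega,\phi}\sigma)^t_j=\max_{m\in\Z}\big\{\sigma^{t-2m}_j+m(\Omega t-j)-\Omega m^2+\phi(m)\big\}.
\]

\begin{Lemma}\label{dressing}
If $\sigma$ is an $\Omega$-solution, then so is $T=D_{\Omega,\phi}\sigma$, and
\begin{equation}\label{dress}
n_j[T]=n_j[\sigma]+2\nu,\qquad Z_j[T]=Z_j[\sigma]\qquad(j\in\Z).
\end{equation}
\end{Lemma}

In other words, $D_{\Omega,\phi}$ inserts each rigging twice among the levels of every column.

\begin{proof}
We have $\hat T^t_j=\max_m\{\hat\sigma^{t-2m}_j+\phi(m)\}$. On each parity class this is the max-plus convolution of two concave sequences which decrease faster than linearly. So the maximum is attained, the result is concave, and $\Lambda^e_j[T]=\Lambda^e_j[\sigma]+\Phi$ with $\Phi(y)=\max_m(\phi(m)+my)$.

Let $T'$ be an array whose columns have the data $(n_j[\sigma]+2\nu,Z_j[\sigma])$. Conditions (a)--(c) are unaffected by adding $2\nu$, so $T'$ is an $\Omega$-solution. Since $\Phi$ has right slope $\nu$, we can choose the constant in each column so that $\Lambda^e_j[T']=\Lambda^e_j[\sigma]+\Phi$ for $e=0,1$. A concave sequence is determined by its Legendre transform, and therefore $T'=T$.
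\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
The array $B(t-j)$ has $W=0$, and its levels at $\Omega=1$ are $b_{t-j}$. Hence $I\ge0$, and it is a $1$-solution. Expanding $D_{\Omega_N,\phi_N}\cdots D_{\Omega_1,\phi_1}B(t-j)$ gives (\ref{formula}), so Lemma \ref{dressing} proves the theorem.
\end{proof}

\section{Behaviour of levels}

From now on we identify solutions with the same $U$ and $V$, that is, solutions which differ by $at+g(j)$. The levels are then defined up to one common additive constant. We say that $T$ is an \emph{$\Omega$-dressing} of $\sigma$ if both are $\Omega$-solutions and (\ref{dress}) holds for some $\nu$ and a suitable choice of these constants. By Lemma \ref{dressing}, this means that $T=D_{\Omega,\phi}\sigma$ for some $\phi$ and a suitable representative of $\sigma$. In this situation (\ref{dress}) and (\ref{ZV}) give
\begin{equation}\label{sites}
\gamma^t_j[T]=\gamma^s_j[\sigma],\quad V^t_j[T]=V^s_j[\sigma]\qquad\text{for } t=s+2\nu(\gamma^s_j[\sigma]).
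\end{equation}

\begin{Lemma}\label{pairs}
Let $T$ be an $\Omega$-solution with $\Omega>1$, and let $\mu_j(y)$ be the number of $t$ with $\gamma^t_j=y$. Then $\lfloor\mu_j(y)/2\rfloor$ does not depend on $j$.
\end{Lemma}

\begin{proof}
Put $d=n_{j+1}-n_j$ and $F=Z_j+Z_{j+1}$. Then $\mu_{j+1}(y)-\mu_j(y)=d(y)-d(y-0)$, and $F$ has slope $-(-1)^{n_{j+1}}$ where $d=0$.

Suppose that $d$ jumps from $0$ to $1$ at $y$. By (c), $F(y)=(-1)^{n_{j+1}(y)}\omega/2$. By (b), the left slope at $y$ has the sign of $F(y)$. Hence $\mu_{j+1}(y)$ is odd, and $\mu_j(y)=\mu_{j+1}(y)-1$.

Suppose that $d$ jumps from $1$ to $0$. Then $F(y)=(-1)^{n_{j+1}(y-0)}\omega/2$, and the right slope has the opposite sign. Hence $\mu_{j+1}(y)$ is even, and $\mu_j(y)=\mu_{j+1}(y)+1$.
\end{proof}

Fix $R>0$ and an integer $L\ge1$. Let $\cC$ be the set of solutions which satisfy
\begin{equation}\label{class}
|V^t_j|\le R,\qquad W^t_j\le R,\qquad I^t_j+I^t_{j+1}+\dots+I^t_{j+L-1}\ge1
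\end{equation}
for all $t$ and $j$. This set is invariant under translations of $\Z^2$, and it is compact for pointwise convergence of $(U,V)$. For $T\in\cC$, the variable $W$ vanishes at one of any $L$ consecutive sites of a row. Iterating (\ref{lindley}), we obtain
\begin{equation}\label{local}
W^t_j=\max_{0\le l\le L}\ \sum_{i=j-l+1}^{j}\big(U^{t-1}_{i-1}+U^{t-1}_i-1\big).
\end{equation}
We put $\Omega(T)=1+\sup W$. For finitely supported states this is the largest soliton speed \cite{NGW}.

\begin{Lemma}\label{undress}
Let $T\in\cC$ and $\Omega(T)\le\Omega\le R+1$.
\begin{itemize}
\item[(i)] $T$ is an $\Omega$-solution. Its gaps have length at most $\Omega+2R$, and $\gamma^{t+L}_j-\gamma^t_j\ge1$.
\item[(ii)] If $\Omega>1$, then $T$ is an $\Omega$-dressing of some $\sigma\in\cC$ whose levels are distinct in each column.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Fix $t$ and put $S_j=W^t_j+W^{t+1}_j$. By (\ref{steps}), $S_j-S_{j-1}=I^{t+1}_j-I^t_{j-1}$. If $I^{t+1}_j>0$, then $S_j=W^t_j\le\omega$. Otherwise $S_j\le S_{j-1}$. The first case occurs for arbitrarily negative $j$, so $S_j\le\omega$ for all $j$. Thus (\ref{interlace}) holds, and
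\[
\gamma^{t+L}_j-\gamma^t_j\ge\gamma^{t+L}_j-\gamma^{t+L}_{j+L}\ge1 .
\]
The bound on the gaps follows from (\ref{gap}).

(ii) By Lemma \ref{pairs} there is a step function $\nu$, independent of $j$, with the jumps $\lfloor\mu_j(y)/2\rfloor$. Then $n_j-2\nu$ is non-decreasing, and all its jumps equal $1$. It jumps exactly where $Z_j$ changes slope. Since $Z_j$ is bounded by (\ref{ZV}), there are such points arbitrarily far in both directions. By Lemma \ref{criterion}, the data $(n_j-2\nu,Z_j)$ define an $\Omega$-solution $\sigma$ with distinct levels.

We have $W[\sigma]\le\omega\le R$, and $|V[\sigma]|\le R$ by (\ref{sites}). The last condition in (\ref{class}) is equivalent to $n_{j+L}(y-1)\ge n_j(y)$ for all $j,y$. It survives the subtraction of $2\nu$, because $\nu$ is non-decreasing.
\end{proof}

By (i), an interval of length less than $1$ contains at most $L$ levels of a column, counted with multiplicity.

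We shall often translate a pair $(T,\sigma)$ satisfying (\ref{dress}) as follows. Take a site $(t,j)$ of $T$, and put $y=\gamma^t_j[T]$ and $s=t-2\nu(y)$. Move $(t,j)$ to the origin for $T$, move $(s,j)$ to the origin for $\sigma$, and subtract $y$ from all levels. The new pair again satisfies (\ref{dress}), now with
\begin{equation}\label{centred}
\gamma^0_0[T]=0,\qquad\nu(0)=0 .
\end{equation}
We call this \emph{centring}. By (\ref{sites}), any prescribed site of $\sigma$ can be moved to the origin by centring.

\begin{Lemma}\label{limits}
Let $T\in\cC$ be an $\Omega$-dressing of $\sigma\in\cC$, where $\Omega\le R+1$. Every element of the orbit closure of $T$ is an $\Omega$-dressing of an element of the orbit closure of $\sigma$. Every element of the latter has an $\Omega$-dressing in the former.
\end{Lemma}

\begin{proof}
For a centred pair we have $0\le n_0[\sigma](0)=n_0[T](0)<L$, so $\gamma^0_0[\sigma]$ is bounded. Hence any sequence of centred pairs has a subsequence along which both solutions and all their levels converge. Then $Z_j$ converges pointwise, and $n_j$ converges outside a countable set. By right-continuity, the limits satisfy (\ref{dress}) with a non-decreasing $\nu$.
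\end{proof}

The following lemma shows that a short gap travels through all levels.

\begin{Lemma}\label{sweep}
Let $\sigma\in\cC$ be an $\Omega$-solution whose levels are distinct in each column. If it has a gap of length $\delta<\omega$, then every real number lies in a gap of length at most $\delta$ of some column.
\end{Lemma}

\begin{proof}
Let the gap be $[\gamma^t_j,\gamma^{t+1}_j]$. We find a successor in column $j+1$.

If $I^t_j=0$, then $\gamma^t_{j+1}=\gamma^t_j$ and $\gamma^{t+1}_{j+1}\le\gamma^{t+1}_j$. So the gap $[\gamma^t_{j+1},\gamma^{t+1}_{j+1}]$ has the same lower end and length at most $\delta$.

If $I^t_j>0$, then $W^t_j=0$, and (\ref{gap}) gives $W^{t+1}_j=\omega-\delta$ and $I^{t+1}_j=0$. By (\ref{steps}), the gap $[\gamma^{t+1}_{j+1},\gamma^{t+2}_{j+1}]$ starts at $\gamma^{t+1}_j$ and has length at most $\delta$. By (\ref{class}), this second case occurs at least once in any $L$ consecutive steps.

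We may assume that the original gap is in column $0$. Iterating, we obtain gaps $[y_j,y_j+\delta_j]$ for $j\ge0$, where $\delta_j$ is non-increasing and $y_{j+1}\in\{y_j,y_j+\delta_j\}$. The reflection $\sigma^t_j\mapsto\sigma^{-t}_{-j}$ preserves $\cC$ and replaces $\gamma^t_j$ by $-\gamma^{-t}_{-j}$. So any gap shorter than $\omega$ can be followed backwards in the same way.

Suppose that $y_j$ is bounded. Then $\sum_j\delta_j<\infty$, and so $j\delta_j\to0$ by monotonicity. Follow the gap in column $J$ backwards to column $0$. We arrive at a gap of length at most $\delta_J$ within distance $(J+1)\delta_J$ of $y_J$. As $J\to\infty$, this gives arbitrarily short gaps of column $0$ in a bounded interval. That is impossible, since the levels are distinct and locally finite.

Hence $y_j\to\infty$, and the forward chain covers $[y_0,\infty)$. By symmetry, the backward chain covers $(-\infty,y_0+\delta]$.
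\end{proof}

A subset of $\cC$ is \emph{minimal} if it is the orbit closure of each of its elements and is not empty. Every orbit closure in $\cC$ contains a minimal set. Since $\Omega(T)$ cannot increase in a limit of translates, it takes a constant value $\Omega(\cH)$ on a minimal set $\cH$.

The next two proofs take a cluster of maximal size and enlarge it by a collision. An idea of the same kind is used for Danzer sets in \cite{SSW}.

\begin{Prop}\label{isolation}
Let $\cH\subset\cC$ be minimal with $\Omega=\Omega(\cH)>1$. There is a minimal set $\cH'\subset\cC$ with $\Omega(\cH')<\Omega$ such that
\begin{itemize}
\item[(i)] every element of $\cH$ is an $\Omega$-dressing of an element of $\cH'$,
\item[(ii)] every element of $\cH'$ has an $\Omega$-dressing in $\cH$.
\end{itemize}
In each such dressing the riggings form a relatively dense subset of $\R$.
\end{Prop}

\begin{proof}
Let $k\ge0$ be the largest integer such that some $T\in\cH$ has a level $r$ of multiplicity at least $2k$ in a column. The function $\gamma^{2k+1}_0-\gamma^0_0$ is continuous and positive on the compact set $\cH$. Hence there is $\eta\in(0,\omega)$ such that any $2k+2$ consecutive levels of any element of $\cH$ span more than $\eta$.

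Let $\sigma$ be obtained from this $T$ by Lemma \ref{undress}(ii). Then $r$ is a rigging at least $k$ times. If $\sigma$ had a gap of length at most $\eta$, Lemma \ref{sweep} would give such a gap containing $r$. It would contain $2k+2$ levels of $T$, a contradiction. So all gaps of $\sigma$ are longer than $\eta$.

Where $W^{t+1}_j[\sigma]>0$ we have $I^{t+1}_j[\sigma]=0$, and (\ref{gap}) gives $W^{t+1}_j[\sigma]\le\omega-\eta$. Thus $\Omega(\sigma)\le\Omega-\eta$. Let $\cH'$ be a minimal subset of the orbit closure of $\sigma$. Lemma \ref{limits} gives (ii). Applied again to one of the pairs in (ii), it gives (i), because $\cH$ is minimal.

Suppose that in some dressing $\nu$ is constant on arbitrarily long intervals. Centre the pair at levels near their midpoints and pass to a limit. The limit has $\nu\equiv0$, so it gives a common element of $\cH$ and $\cH'$. This contradicts $\Omega(\cH')<\Omega(\cH)$.
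\end{proof}

Starting from a minimal set $\cH_0$, we define $\cH_{p+1}=\cH_p'$ as long as $\Omega(\cH_p)>1$.

\begin{Prop}\label{finite}
This process stops after finitely many steps.
\end{Prop}

\begin{proof}
Suppose it does not. Then $\Omega^{(p)}=\Omega(\cH_p)$ decreases strictly to some $\Omega^\infty\ge1$. Let $\mathcal L$ be the set of limits of sequences taken from $\cH_p$ with $p\to\infty$. It is a non-empty set of $\Omega^\infty$-solutions in $\cC$.

Let $k$ be the largest integer such that, for some $T_\infty\in\mathcal L$, one number occurs at least $k$ times among the levels of \emph{every} column. Clearly $0\le k\le L$. No column of an element of $\mathcal L$ has a level of multiplicity $k+2$ or more. For $\Omega^\infty>1$ such a level would occur at least $k+1$ times in every column, by Lemma \ref{pairs}. For $\Omega^\infty=1$ we have $W=0$ and $\gamma^{t+1}_{j+1}=\gamma^t_j$, so all columns have the same levels. We shall obtain a contradiction by producing a level of multiplicity $k+2$.

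A \emph{track of width $\eps$} on an interval $J\subset\Z$ is a sequence $(y_j)_{j\in J}$ such that $0\le y_{j+1}-y_j\le\eps$ and column $j$ has at least $k$ levels in $[y_j-\eps,y_j]$. Tracks have the following properties.

\emph{Dressing.} An $\Omega$-dressing only adds levels, so it preserves tracks.

\emph{Raising the parameter.} Let $\eps<1$, and raise $\Omega$ by $\delta>0$. Then
\[
y'_j=y_j+\delta\,n_j(y_j)
\]
is a track of width $\eps+(L+1)\delta$, where $n_j$ refers to the old levels. Indeed, $0\le n_{j+1}(y_{j+1})-n_j(y_j)\le L+1$. Also, the $k$ levels with indices $n_j(y_j)-k+1,\dots,n_j(y_j)$ move into $[y'_j-\eps-k\delta,y'_j]$. If $J=\Z$, then $y'_j\to\pm\infty$ as $j\to\pm\infty$, because $n_j(y_0)\to\pm\infty$ by (\ref{class}).

Now fix $p$ so large that $\theta=\Omega^{(p)}-\Omega^\infty$ satisfies $(L+2)\theta<1$. Let $J$ be a finite interval. An element of $\cH_{p'}$ which is close enough to $T_\infty$, with $p'$ large, has a constant track of width $\theta$ on $J$ at the parameter $\Omega^{(p')}$. We alternately raise the parameter and dress, using Proposition \ref{isolation}(ii). This gives an element of $\cH_{p+1}$ which has, at the parameter $\Omega^{(p+1)}$, a track on $J$ of width
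\[
\theta+(L+1)\big(\Omega^{(p+1)}-\Omega^\infty\big).
\]
This width does not depend on $J$. Translate in $t$ and normalize the levels so that $y_0=0$ and $n_0(0)=0$, and let $J$ increase to $\Z$. By compactness, some $\sigma\in\cH_{p+1}$ has a track of the same width on all of $\Z$.

We raise the parameter once more, to $\Omega^{(p)}$. The resulting track has width $\eps=(L+2)\theta$ and runs from $-\infty$ to $\infty$. Let $T\in\cH_p$ be a dressing of $\sigma$, and let $r$ be one of its riggings. For the first $j$ with $y_j\ge r$, the interval $[y_j-\eps,y_j]$ contains $r$. So column $j$ of $T$ has $k+2$ levels in an interval of length $\eps$.

Translate these levels to the origin and let $p\to\infty$. Then $\eps\to0$, and a limit point is an element of $\mathcal L$ with a level of multiplicity at least $k+2$.
\end{proof}

\section{The ultradiscrete KdV equation}

A bounded array on $\Z^2$ is \emph{uniformly recurrent} if, for each finite window and each $\eps>0$, the translations which reproduce it on the window within $\eps$ are relatively dense. By Birkhoff's theorem, this holds exactly when its orbit closure is minimal. It is \emph{almost periodic}, in the sense of Bohr, if the same condition holds with the window $\Z^2$. By Bochner's criterion, this means that every sequence of its translates has a uniformly convergent subsequence.

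We call a solution \emph{alternating} if $I\equiv0$, that is, if $U^{t+1}_j=1-U^t_j$ everywhere.

\subsection{Recurrent solutions}

\begin{Thm}\label{recurrent}
Let $T$ be a non-alternating solution of (\ref{ukdv}) such that $(U,V)$ is bounded and uniformly recurrent. Then, up to adding a function of $j$, it is given by (\ref{formula}) with a finite $N\ge0$ and admissible data. Moreover $1<\Omega_1<\dots<\Omega_N$, and all $\phi_i$ are real-valued.
\end{Thm}

\begin{proof}
Choose $R$ which bounds $|V|$ and $W$. By recurrence there are $c>0$ and $K$ such that every $K\times K$ square contains a site with $I\ge c$. By (\ref{steps}) and (\ref{gap}), the sums of $I$ over the same interval in two adjacent rows differ by at most $4R$. Hence the sum over $lK$ consecutive sites of any row is at least $lc/K-4RK$. It follows that $T\in\cC$ for a suitable $L$.

The orbit closure $\cH_0$ of $T$ is minimal, and Proposition \ref{finite} gives an $N$ with $\Omega(\cH_N)=1$. Put $\Omega_i=\Omega(\cH_{N-i})$. By Proposition \ref{isolation}(i),
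\[
T=D_{\Omega_N,\phi_N}\cdots D_{\Omega_1,\phi_1}\sigma,\qquad\sigma\in\cH_N .
\]
Each $\phi_i$ is real-valued, since its riggings are unbounded in both directions.

The equation $W[\sigma]=0$ says that $\sigma^{t+1}_j-\sigma^t_j$ depends only on $t-j$. Thus $\sigma^t_j=B(t-j)+g(j)$. The levels of $\sigma$ at $\Omega=1$ are $b_{t-j}$, so $B$ is admissible by Lemma \ref{undress}(i). Finally, $g(j)$ passes unchanged through the operators $D$.
\end{proof}

\subsection{Almost periodic solutions}

We call a function on $\Z^d$ \emph{almost linear} if it is the sum of a linear function and an almost periodic one. In the next theorem no assumption is made on $V$.

\begin{Thm}\label{ap}
Let $T$ be a non-alternating solution of (\ref{ukdv}). Then $U$ is almost periodic if and only if, up to adding a function of $j$, the solution is given by (\ref{formula}) with admissible data, $1<\Omega_1<\dots<\Omega_N$, and one of the following holds:
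\begin{itemize}
\item[(i)] $N=0$, and $B(s+1)-2B(s)+B(s-1)$ is almost periodic;
\item[(ii)] $N\ge1$, and the sequences $\phi_i(m)-\phi_i(m-1)$ $(1\le i\le N)$ and $B(s)-B(s-1)$ are real-valued and almost linear.
\end{itemize}
\end{Thm}

In case (ii), the function being maximized is quadratic up to one-variable corrections with almost periodic increments. We need three lemmas for the proof.

\begin{Lemma}\label{apclass}
If $T$ is a non-alternating solution and $U$ is almost periodic, then $V$ is almost periodic.
\end{Lemma}

\begin{proof}
Let $\rho_t$ be the mean of row $t$ of $U$. Suppose first that $I$ vanishes on row $t$. By (\ref{lindley}), the increments of $W^t_j$ in $j$ have mean $2\rho_{t-1}-1$. Since $W^t_j\ge0$ for all $j\in\Z$, this mean is zero, and so $\rho_{t-1}=\rho_t=1/2$.

Otherwise $I^t_j>0$, and hence $W^t_j=0$, for a relatively dense set of $j$. Then $W$ and $V$ are bounded on this row, and (\ref{bbs}) again gives $\rho_t=\rho_{t-1}$.

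Thus all rows of $I$ have the same mean. It is positive, because $I$ is non-negative, almost periodic and not identically zero. The rows of an almost periodic array form a totally bounded set in the uniform norm, so their averages converge uniformly. Hence the last condition of (\ref{class}) holds for some $L$. This is all that (\ref{local}) requires, and that formula shows that $W$ and $V=U+W$ are almost periodic.
\end{proof}

\begin{Lemma}\label{bochner}
A function $h$ on $\Z^d$ is almost linear if and only if every sequence of functions $h(\cdot+x)-h(x)$, $x\in\Z^d$, has a uniformly convergent subsequence.
\end{Lemma}

\begin{proof}
Necessity follows from Bochner's criterion. Conversely, suppose the condition holds. Then the first differences of $h$ are bounded, so any two functions in the family are at a finite uniform distance. The family is totally bounded, and therefore $h(x+x')-h(x)-h(x')$ is bounded. Hence $\lim_{l\to\infty}h(lx)/l$ exists, is linear in $x$, and differs from $h$ by a bounded function. For this bounded function the condition is Bochner's criterion.
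\end{proof}

We call a solution \emph{regular} if $\gamma$ is almost linear and $V$ is almost periodic. This does not depend on $\Omega$. We have the identity
\begin{equation}\label{first}
2(T^{t+1}_j-T^t_j)=\Omega t-j-\gamma^t_j+V^t_j .
\end{equation}
It shows that a regular solution has an almost periodic $U$, and that $B(t-j)$ is regular exactly when $B(s)-B(s-1)$ is almost linear.

Write $\|T-T'\|=\sup\max(|U-U'|,|V-V'|)$.

\begin{Lemma}\label{stability}
Let $\cH$ and $\cH'$ be as in Proposition \ref{isolation}. Let $T,T'\in\cH$ be $\Omega$-dressings of $\sigma,\sigma'\in\cH'$ with riggings $r_m,r'_m$, both pairs satisfying (\ref{centred}). If $\|T-T'\|\le\eps$ and $\eps>0$ is small enough, there is an integer $q$ with $|q|\le L$ such that
\[
\gamma^t_j[T']-\gamma^t_j[T],\quad r'_{m+q}-r_m,\quad
\gamma^{s-2q}_j[\sigma']-\gamma^s_j[\sigma],\quad V^{s-2q}_j[\sigma']-V^s_j[\sigma]
\]
are all $O(\eps)$, uniformly in the indices. The constants depend only on $R$, $L$ and the chain of minimal sets $\cH,\cH',\dots$.
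\end{Lemma}

\begin{proof}
We use induction on the length of this chain, which is finite by Proposition \ref{finite}. Put $\Delta=\gamma[T']-\gamma[T]$. By (\ref{steps}) and (\ref{gap}), $\Delta$ changes by at most $4\eps$ under each of the steps $(1,0)$, $(0,1)$ and $(1,1)$.

\emph{Matching the labels.} Call a gap of $T$ \emph{wide} if it is longer than $4\eps$. The gap of $T'$ with the same indices then has positive length. Let $q$ be the value of $\nu'$ inside this gap of $T'$ minus the value of $\nu$ inside the gap of $T$. We claim that $q$ is the same for all wide gaps.

The wide gaps cut each column into runs of consecutive indices. For small $\eps$, a run has at most $L$ indices, and its levels span $O(\eps)$ in both $T$ and $T'$. The gaps of $\sigma$ and $\sigma'$ have length at least $\Omega-\Omega(\cH')>0$, so a run contains at most one level of each. A run with $l$ indices therefore contains exactly $\lfloor l/2\rfloor$ riggings, for $T$ and for $T'$ alike. Hence $q$ is constant along a column.

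Next, the interlaced sequence (\ref{interlace}) of two adjacent columns increases by at least $1$ in $2L$ steps. So one of its steps is longer than $4\eps$ for $T$, and that step is positive for $T'$. It lies in a wide gap of each of the two columns, which therefore have the same $q$. This proves the claim. The first wide gap above the origin and (\ref{centred}) give $|q|\le L$.

After relabelling $\sigma'$ and $r'$, we may assume that $q=0$. Then $r_m$ and $r'_m$ lie in the same run of every column. The same holds for $\gamma^s_j[\sigma]$ and $\gamma^s_j[\sigma']$. Put $\Delta'=\gamma[\sigma']-\gamma[\sigma]$. If $(t,j)$ belongs to the run in question, we have respectively
\begin{equation}\label{match}
r'_m-r_m=\Delta^t_j+O(\eps),\qquad \Delta'^{\,s}_j=\Delta^t_j+O(\eps).
\end{equation}
By (\ref{gap}), $V^{t+2}_j-V^t_j$ is a difference of the lengths of two consecutive gaps. So within a run, the values of $V$ at indices of equal parity differ by $O(\eps)$. Together with (\ref{sites}), this gives $V[\sigma']-V[\sigma]=O(\eps)$.

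By Lemma \ref{undress}(i), neighbouring sites of $\sigma$ correspond to sites of $T$ at a bounded distance. Hence $\Delta'$ changes by $O(\eps)$ between neighbours. Now (\ref{first}) yields $\|\sigma-\sigma'\|=O(\eps)$.

\emph{Excluding a slow drift.} We show that $\Delta'$ is within $O(\eps)$ of a constant. If $\Omega(\cH')>1$, this follows from the induction hypothesis, since $\Delta'$ does not depend on the parameter $\Omega$.

If $\Omega(\cH')=1$, then $\sigma$ and $\sigma'$ are backgrounds. Thus $\gamma^s_j[\sigma]=\omega s+b_{s-j}$, and $\Delta'^{\,s}_j$ depends only on $s-j$. Put $s(j)=n_j[\sigma](r_0)$. The level of $\sigma$ at $(s(j),j)$ stays at a bounded distance from $r_0$. By (\ref{match}), $\Delta'=r'_0-r_0+O(\eps)$ at all these sites. As $j\to\pm\infty$ we have $s(j)\to\pm\infty$, hence $b_{s(j)-j}\to\mp\infty$, and hence $s(j)-j\to\mp\infty$. Since $s(j)-j$ has steps $0$ and $-1$, it takes every integer value. This proves the assertion.

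Finally, every level of $T$ is at a bounded distance from a level of $\sigma$ in the same column. By (\ref{match}), $\Delta$ and $r'_m-r_m$ are within $O(\eps)$ of the same constant as $\Delta'$. This constant is $O(\eps)$, because $\Delta^0_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ap}]
If $N=0$, then $U^t_j=B(s+1)-2B(s)+B(s-1)$ with $s=t-j$. This deals with case (i) in both directions.

\emph{Necessity.} Let $U$ be almost periodic. By Lemma \ref{apclass}, Theorem \ref{recurrent} applies. Assume that $N\ge1$, and write $T=D_{\Omega_N,\phi_N}\sigma$ as in its proof.

Take any sequence of sites of $\sigma$, and centre the pair at each of them. Along a subsequence, the translates of $T$ converge in $\|\cdot\|$ to some $T'\in\cH_0$. Apply Lemma \ref{stability} to each translate and $T'$, and pass to a further subsequence on which $q$ is constant. The translates of $V[\sigma]$ and the normalized translates of $\gamma[\sigma]$ then converge uniformly. By Lemma \ref{bochner}, $\sigma$ is regular.

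In the same way, take any sequence of labels $m$, and centre the pair at sites with level $r_m$. Here $0\le\nu(r_m)-m\le L$, so we may assume that this difference is constant. The same argument shows that $(r_m)$ is almost linear.

Since $U[\sigma]$ is almost periodic, we can repeat this for $\sigma$. After $N$ steps we find that all sequences of riggings are almost linear and that $B(t-j)$ is regular. This is (ii).

\emph{Sufficiency.} It is enough to show that $T=D_{\Omega,\phi}\sigma$ is regular if $\sigma$ is a regular $\Omega$-solution and $(r_m)$ is almost linear. Both $r_m$ and $\gamma^s_j[\sigma]$ have positive mean slope, in $m$ and $s$ respectively. So their spacings and multiplicities are uniformly bounded.

Centre the pair at any sequence of sites of $T$. Then $r_0$ and $\gamma^0_0[\sigma]$ stay bounded. Along a subsequence, the riggings, the levels of $\sigma$ and $V[\sigma]$ converge uniformly. If all these data change by at most $\eps$, then each level of $T$ changes by at most $\eps$, by (\ref{dress}). Also $Z_j$ changes by at most $2\eps$, because it is the piecewise linear function with slopes $\pm1/2$ through the points (\ref{ZV}). Using (\ref{ZV}) for $T$, we see that $V[T]$ changes by $O(\eps)$. Hence $\gamma[T]$ and $V[T]$ converge uniformly along the subsequence, and $T$ is regular by Lemma \ref{bochner}.
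\end{proof}

\section{Examples}

\subsection{Quadratic functions and their corrections}

Take $B(s)=\beta s^2$ with $\beta<1/4$, and let all $\phi_i$ be strictly concave quadratic functions on $\Z$. Then (\ref{formula}) is again the maximum of a quadratic function. It describes trains of solitons on the constant state $U=2\beta$, which may be negative. For $\beta=0$ we recover the pseudo-periodic solutions of \cite{Nakata13}.

Next take $N=1$, $B=0$ and $r_m=pm+h(m)$, where $h$ is any almost periodic sequence with $2\sup|h|<p$. The maximizer changes from $m-1$ to $m$ along the line
\[
j=\Omega_1(t-2m+1)-r_m .
\]
This is a train of equal solitons with modulated spacing, and it is almost periodic by Theorem \ref{ap}. So the almost periodic solutions form an infinite-dimensional family even for $N=1$.

Theorem \ref{ap} also limits any search for other quadratic functions. Let $A$ be an arbitrary negative definite symmetric matrix of size $M$, and let $\mathbf z\in\R^M$ be an arbitrary affine function of $(t,j)$. The maximum of $\frac12\,{}^t\mathbf mA\mathbf m+{}^t\mathbf z\mathbf m$ over $\Z^M$ equals $-\frac12\,{}^t\mathbf zA^{-1}\mathbf z$ plus a continuous $A\Z^M$-periodic function of $\mathbf z$. Its variable $U$ is therefore almost periodic. If it is a non-alternating solution of (\ref{ukdv}), it can be rewritten in the form (\ref{formula}), with Nakata's interaction between distinct amplitudes.

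\subsection{Analytic initial values}

Suppose that the averages of a row $(U^0_j)$ converge, in both directions, to limits less than $1/2$. Then (\ref{bbs}) has a unique solution on $\Z^2$ with this initial row \cite[Theorem 2.1]{CST}. Every solution of (\ref{bbs}) comes from a solution of (\ref{ukdv}), since the second equation of (\ref{bbs}) is the compatibility condition for $T^{t+1}_j-T^t_j$.

\begin{Cor}\label{deift}
Let $u$ be a real-analytic function on $\R^d/\Z^d$ with mean $\rho<1/2$. Let $\alpha$ generate a dense subgroup, and let $U^0_j=u(x_0+j\alpha)$.
\begin{itemize}
\item[(i)] If $u(x)+u(x+\alpha)\le1$ for all $x$, then $U^t_j=U^0_{j-t}$.
\item[(ii)] Otherwise $U$ is not almost periodic, and $(U,V)$ is not even a bounded uniformly recurrent array.
\end{itemize}
\end{Cor}

\begin{proof}
In case (i), $U^t_j=V^t_j=U^0_{j-t}$ solves (\ref{bbs}), and we use uniqueness.

In case (ii), the solution is not alternating, by (\ref{lindley}) and $\rho<1/2$. By Lemma \ref{apclass}, it is enough to rule out that $(U,V)$ is bounded and uniformly recurrent. Suppose it is. Then $T\in\cC$, and (\ref{local}) shows that $\Omega=\Omega(T)>1$. By Proposition \ref{isolation}, $T$ is an $\Omega$-dressing with relatively dense riggings.

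Let $r$ be a rigging, and let $s(j)$ be the least $t$ with $\gamma^t_j=r$. This sequence has steps $0$ and $1$ and is unbounded in both directions. Choose $j$ with $s(j)=0$ and $s(j+1)=1$. Then $\gamma^0_{j+1}<r=\gamma^0_j=\gamma^1_j$. Hence $I^0_j>0$ and $W^0_j=0$, and (\ref{gap}) gives $W^1_j=\omega$.

Thus every rigging is the level $\gamma^1_j$ of a site with $W^1_j=\omega$. Since $\gamma^1_{j+L}\le\gamma^1_j-1$, these $j$ form a relatively dense set. By (\ref{local}), for each of them $x_0+j\alpha$ lies in one of the closed sets $\{S_l=\omega\}$, $1\le l\le L$, where
\[
S_l(x)=\sum_{i=0}^{l-1}\big(u(x-i\alpha-\alpha)+u(x-i\alpha)-1\big).
\]
By Weyl's equidistribution theorem, one of these sets has positive measure. Analyticity then gives $S_l\equiv\omega>0$. But the mean of $S_l$ is $l(2\rho-1)<0$, a contradiction.
\end{proof}

For example, let $\alpha$ be irrational and $c_0<1/2<c_0+|c_1\cos\pi\alpha|$. Then the initial row $U^0_j=c_0+c_1\cos2\pi\alpha j$ does not evolve almost periodically. For rational $\alpha$ the same row is periodic and belongs to the setting of \cite{Kanki}.

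\section{Concluding Remarks}

We have shown that Nakata's maximum, once concave terms and a background are added, represents every non-alternating bounded uniformly recurrent solution of the ultradiscrete KdV equation, and that finitely many variables always suffice. Among these solutions, the almost periodic ones are characterized by Theorem \ref{ap}. The reason for the finiteness is that solitons of different amplitudes must collide. Infinitely many amplitudes would produce arbitrarily large clusters, and recurrence does not allow this.

\bigskip

Theorem \ref{recurrent} assumes the recurrence of $V$ as well as that of $U$, and it gives only a necessary condition. We have not determined which data in (\ref{formula}) produce uniformly recurrent solutions outside the almost periodic case. Nor have we restated Theorem \ref{ap} as a condition on a general continuous quasi-periodic initial row. Systems with a finite carrier or with several kinds of balls are not treated here, and it would be interesting to know whether they are equally rigid.

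\end{document}
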